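\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ostar}{\circledast}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cut}{cut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
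\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The string topology coproduct on rationally elliptic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the rational Goresky--Hingston product, and hence for the string topology coproduct, of every simply connected rationally elliptic closed manifold. This extends Stegemeyer's computation for complex and quaternionic projective space to a class which contains all compact simply connected homogeneous spaces. On a compact simply connected symmetric space $G/K$ the rational coproduct turns out to be non-zero exactly if $\rk G-\rk K\leq 1$. We also show that the rational Goresky--Hingston ring of an arbitrary simply connected closed manifold is nilpotent unless the cohomology ring of the manifold is generated by one element.
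\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The rational cohomology of the free loop space $\Lambda M$ of a simply connected manifold can be read off from the Sullivan minimal model of $M$, see \cite{VS}. This is most effective when $M$ is \emph{rationally elliptic}, that is, when $\pi_\bullet(M)\otimes\QQ$ is finite-dimensional. Compact simply connected homogeneous spaces and biquotients have this property. The aim of this article is to read off the string topology coproduct from the same model.

For a closed oriented manifold of dimension $N$ the coproduct of Goresky and Hingston \cite{GH} has the form
$$ \vee\colon \Ho_i(\Lambda M,M)\to \Ho_{i+1-N}(\Lambda M\times\Lambda M,\Lambda M\times M\cup M\times \Lambda M). $$
Its dual is the Goresky--Hingston product $\ostar$ on $\Ho^\bullet(\Lambda M,M)$. Spheres are treated in \cite{GH} and \cite{HW}. Stegemeyer \cite{Ste22} computes the rational coproduct of $\CC P^n$ and $\HH P^n$ with Ziller's cycles. Recently Cieliebak, Oancea and Shelukhin \cite{COS} determined the product for $\CC P^n$, $\HH P^n$ and the Cayley plane over every field. These computations depend on a metric all of whose geodesics are closed.

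Less is known in higher rank. The coproduct vanishes for compact simply connected Lie groups of rank at least two \cite{Ste21}. For simply connected symmetric spaces of higher rank, Kupper and Stegemeyer \cite{KS} show that the mod $2$ coproduct vanishes on the based loop space and on certain classes of the free loop space. There is also a chain-level formula for all simply connected manifolds, due to Naef and Willwacher \cite{NW}. It lives on the Hochschild complex of a Poincar\'e duality model, and it is our starting point.

To state the result, let $M$ be simply connected and rationally elliptic. Its minimal model $A$ has even generators $x_1,\dots,x_r$ and odd generators $y_1,\dots,y_{r+c}$, where
$$ c=\dim \pi_{\mathrm{odd}}(M)\otimes\QQ-\dim\pi_{\mathrm{even}}(M)\otimes\QQ\geq 0 . $$
The model of $\Lambda M$ has further generators $\bar x_i=sx_i$ and $\bar y_j=sy_j$, where $s$ is a derivation of degree $-1$. The number of barred factors in a monomial is its \emph{weight}, and $\Ho^\bullet(\Lambda M,M;\QQ)$ is the cohomology in positive weights. If $c=0$, then $H=\Ho^\bullet(M;\QQ)$ equals $\QQ[x_1,\dots,x_r]/(f_1,\dots,f_r)$ with $f_j=dy_j$, and we may take the coefficients of the barred monomials in $H$. We scale the relations so that the determinant of $J=(\partial f_j/\partial x_i)$ is the Euler class, and we write $\adj(J)$ for the adjugate matrix.

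\begin{thm}[Theorem \ref{thm_main}]
Let $M$ be a simply connected, rationally elliptic, closed oriented manifold and let $\alpha,\beta$ be cocycles of weights $p,q\geq1$. The following holds in $\Ho^\bullet(\Lambda M,M;\QQ)$.
\begin{enumerate}
\item If $c=0$ and $D=\sum_{i,j}\adj(J)_{ij}\,\bar y_j\,\partial/\partial\bar x_i$, then
$$ \alpha\ostar\beta=\frac{p!\,q!}{(p+q)!}\Big(\frac1p\,D\alpha\cdot\beta-\frac{(-1)^{|\alpha|}}{q}\,\alpha\cdot D\beta\Big). $$
\item If $c=1$ and $\sum\Delta'\otimes\Delta''$ is the diagonal class of $M$, then
$$ \alpha\ostar\beta=\frac{p!\,q!}{(p+q+1)!}\,\Theta\cdot\alpha\cdot\beta,\qquad \Theta=\sum(-1)^{|\Delta'|}\Delta'\,s\Delta''. $$
\item If $c\geq2$, then $\alpha\ostar\beta=0$.
\end{enumerate}
\end{thm}

The formulas of \cite{Ste22} are the case $c=0$, $r=1$, see Example \ref{ex_projective}. The theorem shows that the product sends weights $p$ and $q$ to weight $p+q+c$. The corresponding compatibility of the Chas--Sullivan product with the weights is proved in \cite{BRZ}. We also obtain a complete answer to the question of which simply connected symmetric spaces have a non-trivial rational coproduct.

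\begin{thm}[Corollaries \ref{cor_positive} and \ref{cor_symmetric}]
The rational coproduct is non-zero for every simply connected rationally elliptic closed manifold of positive dimension and positive Euler characteristic. For a compact simply connected symmetric space $G/K$ of positive dimension it is non-zero if and only if $\rk G-\rk K\leq1$.
\end{thm}

In particular the coproduct is non-zero for all complex and quaternionic Grassmannians, in contrast with the vanishing results of \cite{Ste21} and \cite{KS}. Our last result does not need ellipticity. It is a converse to the fact, shown in \cite{GH} and \cite{Ste22}, that the Goresky--Hingston rings of spheres and projective spaces are finitely generated and contain non-nilpotent elements.

\begin{thm}[Theorem \ref{thm_nilpotent}]
Let $M$ be a simply connected closed oriented manifold whose rational cohomology ring needs at least two generators. Then every Goresky--Hingston product of $\cat_0(M)+2$ rational classes vanishes, and the rational Goresky--Hingston ring is not finitely generated.
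\end{thm}

Here $\cat_0(M)\leq N/2$ is the rational Lusternik--Schnirelmann category. The bound cannot be lowered by more than one. Our methods are confined to characteristic zero and say nothing about torsion.

Following F\'elix and Thomas \cite{FT}, we regard the Gysin map of the diagonal as a class in $\Ext_{A\otimes A}(A,A\otimes A)$. Naito \cite{Nai} and Wakatsuki \cite{Wak} use special representatives of this class to prove vanishing theorems for the loop coproduct of degree $-N$. The operation $\vee$ is secondary to that one, and two new points arise. We have to control the representative modulo the square of the ideal of the diagonal. We also have to control the homotopy which compares it with the representative of Naef and Willwacher.

The article is structured as follows. Section \ref{sec_models} collects the models that we need. In Section \ref{sec_coproduct} we recall the coproduct and extend the formula of Naef and Willwacher to other representatives of the Gysin map. A suitable representative is constructed in Section \ref{sec_cocycle}, and the main theorem is proved in Section \ref{sec_computation}. Section \ref{sec_symmetric} contains the applications to projective and symmetric spaces and Section \ref{sec_product} the nilpotence theorem. The comparison of the two representatives is carried out in Appendix \ref{app_comparison}.

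\section{Models of the free loop space}\label{sec_models}

In this section we fix the notation for the Hochschild model and the Sullivan model of $\Lambda M$. Throughout, $M$ is a simply connected closed oriented manifold of dimension $N\geq2$. A \emph{cdga} is a connected commutative differential graded algebra, $A^+$ is its part of positive degree, and $\Sy(V)$ is the free graded commutative algebra on $V$. We use the Koszul sign rule, and $\dd$ denotes the differential of a complex of maps. Our statements about rational cohomology can be checked after extension of scalars, so we work over $\RR$ whenever a Poincar\'e duality model is involved.

For a cdga $A$ put $B=A\otimes A$, let $\mu\colon B\to A$ be the multiplication and let $I=\ker\mu$. The normalized bar resolution $P=\bigoplus_{k\geq0}P_k$ is spanned by the elements $a[u]a'=(-1)^{|a'||u|}(a\otimes a')[u]$. Here $[u]=[a_1|\cdots|a_k]$ is a \emph{word} of \emph{length} $k$ in $A^+$. Its degree is $|u|=\epsilon_k$, where $\epsilon_i=\sum_{j\leq i}(|a_j|-1)$. The differential is $d=d_0+d_1$, where $d_0$ is induced by the differential of $A$, with $d_0[a]=-[da]$, and
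$$ d_1[u]=a_1[a_2|\cdots|a_k]+\sum_{i<k}(-1)^{\epsilon_i}[a_1|\cdots|a_ia_{i+1}|\cdots|a_k]-(-1)^{\epsilon_{k-1}}[a_1|\cdots|a_{k-1}]a_k . $$
With the shuffle product $P$ is a commutative dg $B$-algebra, and $P\to A$ is a semifree resolution over $B$. The Hochschild complex $C(A)=A\otimes_BP$ splits as $A\oplus C^+(A)$, where $C^+(A)$ is spanned by the $a[u]$ with $u$ non-empty. If $A$ is a model of $M$, there is a natural isomorphism
$$ \Ho^\bullet(C^+(A))\cong\Ho^\bullet(\Lambda M,M), $$
see \cite{Jon} and \cite[Theorem 1.1]{NW}.

Now let $A=(\Sy(V),d)$ be the minimal model of $M$. Then $A^1=0$ and $dA^2=0$. Let $L=\Sy(V\oplus\bar V)$ with $|\bar v|=|v|-1$. Let $s$ be the derivation with $sv=\bar v$ and $s\bar v=0$, and put $d\bar v=-s\,dv$. The complex $L$ is the direct sum of its \emph{weight} spaces $L^{(p)}=A\otimes\Sy^p(\bar V)$. The Hochschild--Kostant--Rosenberg map
$$ \pi\colon C(A)\to L,\qquad \pi(a[a_1|\cdots|a_k])=\tfrac1{k!}\,a\,sa_1\cdots sa_k, $$
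is a surjective quasi-isomorphism of dg algebras, see \cite{BV}. It sends length $k$ to weight $k$. We use it to identify $\Ho^\bullet(\Lambda M,M)$ with $\bigoplus_{p\geq1}\Ho^\bullet(L^{(p)})$.

Suppose that $M$ is rationally elliptic. Choose a basis of $V$ which consists of elements $x_1,\dots,x_r$ of even degree and $y_1,\dots,y_{r+c}$ of odd degree. The associated pure differential $d_{\mathrm{pure}}$ kills the $x_i$ and sends $y_j$ to the component of $dy_j$ in $\QQ[x_1,\dots,x_r]$. We use the following results of Halperin, see \cite[\S32]{FHT}.
\begin{itemize}
\item We have $c\geq0$ and $N=\sum_j|y_j|-\sum_i(|x_i|-1)$.
\item The cohomology of $(A,d_{\mathrm{pure}})$ is finite-dimensional.
\item We have $\chi(M)>0$ if and only if $c=0$. In this case the generators can be chosen such that $dx_i=0$ and the $f_j=dy_j$ form a regular sequence in $\QQ[x_1,\dots,x_r]$.
\end{itemize}
If $c=0$ we always choose such generators. Then $H=\Ho^\bullet(M)=\QQ[x_1,\dots,x_r]/(f_1,\dots,f_r)$. Put $J_{ji}=\partial f_j/\partial x_i$. By a theorem of Scheja and Storch \cite{SS}, $\det J$ spans $H^N$. We rescale $y_1$ such that
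\begin{equation}\label{eq_normalization}
\langle\det J,[M]\rangle=\chi(M).
\end{equation}
As $L$ is semifree over $A$, the projection $A\to H$ induces a surjective, weight-preserving quasi-isomorphism
$$ L\to L_H=H\otimes\Sy(\bar V),\qquad d\bar x_i=0,\quad d\bar y_j=-\sum_iJ_{ji}\bar x_i . $$

\section{The string topology coproduct}\label{sec_coproduct}

The coproduct of a relative cycle in $\Lambda M$ is formed in three steps. One multiplies by the interval $[0,1]$, intersects with the locus of pairs $(\gamma,t)$ with $\gamma(t)=\gamma(0)$, and cuts $\gamma$ at time $t$. We refer to \cite{HW} for the construction. The Goresky--Hingston product is given by $\langle\alpha\ostar\beta,X\rangle=\pm\langle\alpha\times\beta,\vee X\rangle$, so over a field the two operations determine each other. The sign is a matter of convention and depends only on $N$, $|\alpha|$ and $|\beta|$. We fix it by formula \eqref{eq_nw} below.

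Let $A$ be a cdga. Denote by $P^{\mathrm{op}}$ the algebra $P$ with the two actions of $A$ interchanged, and set $Z(A)=P\otimes_BP^{\mathrm{op}}$. One should think of a circle with two vertices, with edge $1$ running from the first vertex to the second and edge $2$ running back. We write $[u]_1$ and $[u]_2$ for words on these edges. For $\alpha=a[u]\in C(A)$ we put $\alpha_i=(a\otimes1)[u]_i$. Applying $P\to A$ on edge $i$ gives a quasi-isomorphism $\varepsilon_i\colon Z(A)\to C(A)$. Erasing the second vertex gives a map of degree $-1$,
$$ \rho\colon Z(A)\to C^+(A),\qquad \rho\big((a\otimes a')[u]_1[v]_2\big)=(-1)^{|a|+|u|(|a'|+1)}\,a[u|a'|v], $$
where the right hand side is zero if $a'$ is a scalar. The terms of $d\rho$ and $\rho d$ cancel in pairs, apart from the end terms which occur if $u$ or $v$ is empty. These give
\begin{equation}\label{eq_rho}
d\rho+\rho d=\varepsilon_1-\varepsilon_2 .
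\end{equation}

By \cite{LS} the manifold $M$ has a \emph{Poincar\'e duality model}. This is a finite-dimensional cdga model $A'$ with a chain map $\int\colon A'\to\RR$ of degree $-N$, inducing the orientation, such that the pairing $\int aa'$ is non-degenerate. The map
\begin{equation}\label{eq_kappa}
\kappa\colon A'\otimes A'\to\Hom(A',A'),\qquad \kappa(z)(a)=(\id\otimes\textstyle\int)\big(z\cdot(1\otimes a)\big),
\end{equation}
is an isomorphism of dg bimodules of degree $-N$, and the supertrace satisfies $\str\kappa(z)=\int\mu(z)$. The \emph{diagonal} is the cocycle $\Delta=\kappa^{-1}(\id)$. It is annihilated by all $a\otimes1-1\otimes a$, the flip of the factors multiplies it by $(-1)^N$, and $\int\mu(\Delta)=\chi(M)$. Its cohomology class is the \emph{diagonal class} of $M$.

\begin{theorem}[Naef--Willwacher, {\cite[Theorem 1.3]{NW}}; see also \cite{NRW}]\label{thm_nw}
Under the isomorphism $\Ho^\bullet(C^+(A'))\cong\Ho^\bullet(\Lambda M,M;\RR)$ the Goresky--Hingston product is induced by $a[u]\otimes a'[v]\mapsto\sum\pm\,a'\Delta'a\,[u|\Delta''|v]$. In our notation,
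\begin{equation}\label{eq_nw}
\alpha\ostar\beta=\rho(\Delta\,\alpha_1\beta_2).
\end{equation}
\end{theorem}

A minimal model does not in general contain an element with the properties of $\Delta$, so we need a more flexible formula. We add a chord, called edge $0$, from the first vertex to the second. This gives the algebra $P\otimes_BZ(A)$. For a word $u$ of length $k$, let $u^*$ be $(-1)^k$ times the reversed word, with its Koszul sign. Deconcatenation $P\to P\otimes_AP$ and reversal $P^{\mathrm{op}}\to P$ are maps of dg algebras. Hence so are the maps $\cut_1,\cut_2\colon C(A)\to P\otimes_BZ(A)$ given by
$$ \cut_1(a[u])=\sum_{u=u'u''}(a\otimes1)[u']_1[(u'')^*]_0,\qquad \cut_2(a[v])=\sum_{v=v'v''}(a\otimes1)[v']_0[v'']_2 . $$
They correspond to the two loops into which the chord divides the circle.

\begin{definition}
Let $\nu\colon A\to\tilde A$ be a map of cdgas. For $\psi\in\Hom_B(P,\tilde A\otimes\tilde A)$ define
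$$ m_\psi\colon C^+(A)\otimes C^+(A)\to C^+(\tilde A),\qquad m_\psi(\alpha\otimes\beta)=\rho\,(\psi\otimes\nu)(\cut_1\alpha\cdot\cut_2\beta). $$
Here $\psi$ is applied on edge $0$ and $\nu$ on the other two edges. We call $\psi$ \emph{admissible} if $\mu\psi(P_k)=0$ for all $k\geq1$.
\end{definition}

\begin{lemma}\label{lem_admissible}
If $\psi$ is admissible, then $\dd m_\psi=-m_{\dd\psi}$.
\end{lemma}
\begin{proof}
By \eqref{eq_rho} it suffices to show that $\varepsilon_1$ and $\varepsilon_2$ kill $(\psi\otimes\nu)(\cut_1(a[u])\cdot\cut_2(a'[v]))$ if $u$ and $v$ are non-empty. The map $\varepsilon_1$ kills the terms in which $u'$ is non-empty. The other terms have non-empty words on edge $0$. They are killed as well, because $\varepsilon_1$ restricts to $\mu$ on $\tilde A\otimes\tilde A$. For $\varepsilon_2$ one argues in the same way with $v''$.
\end{proof}

For a map $\nu\colon A\to A'$ to a Poincar\'e duality model, let $\psi_\Delta$ send the empty word to $\Delta$ and all other words to zero. This is an admissible cocycle, and
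\begin{equation}\label{eq_psidelta}
m_{\psi_\Delta}(\alpha\otimes\beta)=\nu\alpha\ostar\nu\beta .
\end{equation}
We shall also need the commutativity of $\ostar$, which is known from \cite{GH} and \cite{HW}. Since the sign matters, we derive it in our convention.

\begin{lemma}\label{lem_commutative}
In cohomology $\alpha\ostar\beta=(-1)^{N+1+|\alpha||\beta|}\,\beta\ostar\alpha$.
\end{lemma}
\begin{proof}
Let $\tau$ be the automorphism of $Z(A')$ which exchanges the two vertices and the two edges. Since $\varepsilon_1\tau=\varepsilon_2$, equation \eqref{eq_rho} shows that $\rho+\rho\tau$ anticommutes with $d$. For cocycles $\alpha,\beta\in C^+(A')$ the cocycle $z=\Delta\alpha_1\beta_2$ is killed by the quasi-isomorphism $\varepsilon_1$, so it is exact. Thus $\rho z+\rho\tau z$ is exact. Finally $\tau z=(-1)^{N+|\alpha||\beta|}\Delta\beta_1\alpha_2$.
\end{proof}

\begin{remark}
The computation now proceeds in three steps.
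\begin{itemize}
\item On the minimal model we construct a cocycle $\phi\colon P\to B$ with $\phi(P_k)\subseteq I^{k+c}$.
\item We join $\phi$ to $\psi_\Delta$ by an admissible homotopy, so that $m_\phi$ induces $\ostar$.
\item We observe that $\pi m_\phi$ depends only on $\phi$ modulo $I^2$, which leaves at most three terms.
\end{itemize}
\end{remark}

\section{Construction of an adapted cocycle}\label{sec_cocycle}

In this section and the next, $M$ is rationally elliptic and $A$ is its minimal model. We introduce an auxiliary multiplicative grading, the \emph{height}, in which $x_i$ has height $|x_i|$ and $y_j$ has height $|y_j|+1$. So the height of a monomial is its degree plus the number of its odd factors. The height of a tensor or of a word is the sum of the heights of its entries. We write $W^t$ for the span of the elements of height at least $t$. In a space of maps, $W^t$ consists of the maps which raise the height by at least $t$.

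The differential of $A$ preserves $W^tA$, and its height-preserving part is $d_{\mathrm{pure}}$. Put $t_0=N+c$. The complex $(A,d_{\mathrm{pure}})$ is the Koszul complex of $r+c$ polynomials in $r$ variables which generate an ideal of finite codimension. By depth sensitivity its homology vanishes in Koszul degrees greater than $c$. The height filtration is finite in each degree, so
\begin{equation}\label{eq_top}
\Ho^N(W^{t_0+1}A)=0 .
\end{equation}

\begin{prop}\label{prop_phi}
There is a cocycle $\phi\in W^{t_0}\Hom_B(P,B)$ of degree $N$ with
$$ \phi(P_k)\subseteq I^{k+c}\qquad\text{for all }k\geq0, $$
which is not a coboundary in $W^t\Hom_B(P,B)$ for any $t\leq t_0$. If $c=0$, then $\phi$ can be chosen to raise the height by exactly $N$.
\end{prop}
\begin{proof}
Write $\dd=\partial+\delta$, where $\partial$ comes from $d_0$ and the differential of $B$, and $\delta$ comes from $d_1$. The cohomology of $\delta$ is $\Ext_B(A,B)$ for the underlying graded algebras. We compute it with the Koszul resolution.

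Put $\hat v=v\otimes1-1\otimes v$. Then $B=A\otimes\Sy(\hat V)$ and $I$ is generated by $\hat V$. The Koszul resolution is $Q=B\otimes\Sy(\bar V)$ with differential $\bar v\mapsto\hat v$. The complex $\Hom_B(Q,B)$ is isomorphic to the tensor product of $A$ with the complexes
$$ \Sy(\hat x_i)\xrightarrow{\hat x_i}\Sy(\hat x_i)\qquad\text{and}\qquad \Sy(\hat y_j)\xrightarrow{\hat y_j}\Sy(\hat y_j)\xrightarrow{\hat y_j}\cdots . $$
Hence $\Ext^k=0$ for $k\neq r$, and $\Ext^r$ is a free $A$-module of rank one. A generator sends $\bar x_1\cdots\bar x_r$ to $\hat y_1\cdots\hat y_{r+c}$ and the other monomials in $\bar V$ to zero. It has degree $N$, height $t_0$ and values in $I^{r+c}$.

Choose $B$-linear comparison maps $i\colon Q\to(P,d_1)$ and $j\colon(P,d_1)\to Q$ which preserve the height, and a $B$-linear homotopy $h$ from $ij$ to the identity. We claim:
\begin{itemize}
\item[$(*)$] A $\delta$-coboundary with values in $I^{l+1}$ has a $\delta$-primitive with values in $I^l$.
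\end{itemize}
In $\Hom_B(Q,B)$ this holds because the differential is homogeneous of degree one in $\hat V$. If $z$ is such a coboundary on $P$, write $zi=\delta g$, where $g$ has values in $I^l$. Then $z=\delta(gj\pm zh)$, which proves $(*)$. If $z\in W^{t_0}$, we may discard the components of the primitive of height less than $t_0$, since $\delta$ and $I^l$ are homogeneous for the height.

Let $\phi_r\colon P_r\to I^{r+c}$ be the above generator composed with $j$. Then $\partial\phi_r$ is a $\delta$-cocycle of degree $N+1$, and it is a $\delta$-coboundary because $A^1=0$. It has values in $I^{r+c}$, since $I$ is a dg ideal. By $(*)$ there is a map $\phi_{r-1}\colon P_{r-1}\to I^{r-1+c}$ in $W^{t_0}$ with $\delta\phi_{r-1}=-\partial\phi_r$. Now $\partial\phi_{r-1}$ is a $\delta$-cocycle, hence a $\delta$-coboundary, and we continue downwards. At the end $\partial\phi_0$ is a $\delta$-coboundary in length zero, so it vanishes. Thus $\phi=\phi_0+\dots+\phi_r$ is a cocycle. If $c=0$, then $\partial$ preserves the height and all $\phi_k$ can be chosen homogeneous.

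Suppose that $\phi=\dd g$ with $g\in W^t$ of degree $N-1$. A word $u$ of length $k$ has height at least $|u|+k$, and the monomials of $g[u]$ have height at most $|u|+N-1+2(r+c)$. So only finitely many components $g_k=g|_{P_k}$ are non-zero. If the last one has $k\geq r$, it is a $\delta$-cocycle. It is then of the form $\delta g'$, since $\Ext$ vanishes in degree $N-1$, and we replace $g$ by $g-\dd g'$. After finitely many steps $g_k=0$ for all $k\geq r$. Then $\phi_r$ is a $\delta$-coboundary, a contradiction.
\end{proof}

The cocycle $\phi$ is admissible. Fix a Poincar\'e duality model $A'$ and a quasi-isomorphism of models $\nu\colon A\to A'$.

\begin{lemma}\label{lem_comparison}
After multiplying $\phi$ by a non-zero scalar, there is an admissible $h\in\Hom_B(P,A'\otimes A')$ with $\dd h=(\nu\otimes\nu)\phi-\psi_\Delta$.
\end{lemma}

We defer the proof to Appendix \ref{app_comparison}, and from now on we scale $\phi$ in this way. Evaluating on the empty word shows that $\phi[\,]$ represents the diagonal class. By Lemma \ref{lem_admissible} the chain maps $\nu m_\phi=m_{(\nu\otimes\nu)\phi}$ and $m_{\psi_\Delta}$ are homotopic. With \eqref{eq_psidelta} and Theorem \ref{thm_nw} we obtain the following.

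\begin{cor}\label{cor_mphi}
The map $m_\phi$ induces the Goresky--Hingston product on $\Ho^\bullet(C^+(A))$.
\end{cor}

\section{Computation of the coproduct}\label{sec_computation}

In this section we evaluate $\pi m_\phi$. Define
$$ \sigma\colon B\to L^{(1)},\qquad \sigma(a\otimes a')=(-1)^{|a|}a\,sa' . $$
This map anticommutes with $d$ and satisfies $\sigma(zz')=\sigma(z)\mu(z')+(-1)^{|z|}\mu(z)\sigma(z')$. In particular $\sigma(I^2)=0$. Let $z\in B$ and let $\alpha,\beta\in C(A)$ have lengths $k,l\geq0$. The definitions of $\rho$ and $\pi$ give
\begin{equation}\label{eq_beta}
\pi\rho(z\,\alpha_1\beta_2)=\frac{k!\,l!}{(k+l+1)!}\,\sigma(z)\,\pi\alpha\,\pi\beta .
\end{equation}
Therefore a term of $\cut_1\alpha\cdot\cut_2\beta$ with $j$ letters on edge $0$ can contribute to $\pi m_\phi(\alpha\otimes\beta)$ only if $j+c\leq1$. We put
$$ \Theta=\sigma\phi[\,]\qquad\text{and}\qquad\theta(a)=-\sigma\phi[a]\quad\text{for }a\in A^+. $$
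The class of $\Theta$ is the image of the diagonal class under $\sigma$, as in the introduction.

\begin{lemma}\label{lem_theta}
If $c=0$, then $\theta(x_i)=\sum_j\adj(J)_{ij}\,\bar y_j$ and $\theta(y_j)=0$ in $L_H$.
\end{lemma}
\begin{proof}
We write $a$ for $a\otimes1$ and $\tilde a$ for $1\otimes a$. Comparing degree and height, we see that the monomials of $\phi[\,]$, $\phi[x_i]$ and $\phi[y_j]$ have exactly zero, one and two odd factors, respectively. So every term of $\sigma\phi[y_j]$ contains an unbarred odd generator and vanishes in $L_H$.

Choose homogeneous polynomials $T_{ji}$ in $x,\tilde x$ with $f_j-\tilde f_j=\sum_iT_{ji}(x_i-\tilde x_i)$. Then $\mu(T)=J$ and
\begin{equation}\label{eq_cramer}
(x_i-\tilde x_i)\det T=\sum_j\adj(T)_{ij}(f_j-\tilde f_j).
\end{equation}
So the class of $\det T$ in $H\otimes H$ is annihilated by all $x_i-\tilde x_i$. Under the isomorphism \eqref{eq_kappa} for $H$ it corresponds to an $H$-linear endomorphism of $H$ of degree zero. Hence it is a multiple of the diagonal class, and by \eqref{eq_normalization} it is equal to it. It follows that
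$$ \phi[\,]=\det T+\sum_j(g_jf_j+g_j'\tilde f_j) $$
for some polynomials $g_j,g'_j$ in $x,\tilde x$. Write $\phi[x_i]=\sum_j(u_{ij}y_j+u'_{ij}\tilde y_j)$. The cocycle condition on the word $[x_i]$ reads
$$ \sum_j(u_{ij}f_j+u'_{ij}\tilde f_j)=(x_i-\tilde x_i)\,\phi[\,]. $$
The $f_j$ and $\tilde f_j$ together form a regular sequence, so the coefficients of a linear relation between them vanish in $H\otimes H$. With \eqref{eq_cramer} we get $u'_{ij}=-\adj(T)_{ij}+(x_i-\tilde x_i)g'_j$ in $H\otimes H$. The lemma follows, because $\sigma\phi[x_i]=\sum_j\mu(u'_{ij})\bar y_j$ in $L_H$.
\end{proof}

For $c=0$ let $D$ be the odd $H$-linear derivation of $L_H$ with
$$ D\bar x_i=\sum_j\adj(J)_{ij}\,\bar y_j\qquad\text{and}\qquad D\bar y_j=0 . $$

\begin{theorem}\label{thm_main}
Let $M$ be a simply connected, rationally elliptic, closed oriented manifold. Let $\alpha,\beta$ be cocycles of weights $p,q\geq1$, taken in $L_H$ if $c=0$ and in $L$ otherwise. Then the product $\alpha\ostar\beta\in\Ho^\bullet(\Lambda M,M;\QQ)$ is represented by
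$$
\begin{cases}
\dfrac{p!\,q!}{(p+q)!}\Big(\dfrac1p\,D\alpha\cdot\beta-\dfrac{(-1)^{|\alpha|}}{q}\,\alpha\cdot D\beta\Big)&\text{if }c=0,\\[3mm]
\dfrac{p!\,q!}{(p+q+1)!}\;\Theta\cdot\alpha\cdot\beta&\text{if }c=1,\\[3mm]
0&\text{if }c\geq2 .
\end{cases}
$$
\end{theorem}
\begin{proof}
We use Corollary \ref{cor_mphi}. If $c\geq2$, no term contributes and $\pi m_\phi=0$. If $c=1$, only the term with the empty word on edge $0$ contributes. Lift $\alpha$ and $\beta$ to cocycles of $C^+(A)$ and apply \eqref{eq_beta} to their components of each length. As $\pi$ kills all components except those of lengths $p$ and $q$, respectively, we get the stated formula.

Let $c=0$, so that $N$ is even. Define $R,R'\colon C(A)\to L$ to be zero in length zero and
$$ R(a[u|a'])=(-1)^{|a|+|u|}\,\pi(a[u])\,\theta(a'),\qquad R'(a[a'|u])=(-1)^{|a|}\,a\,\theta(a')\,\pi[u]. $$
The last letter of a shuffle of two words is the last letter of one of them, and likewise for the first letter. Hence $R$ and $R'$ are odd derivations along $\pi$, that is,
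$$ R(\zeta\zeta')=R\zeta\cdot\pi\zeta'+(-1)^{|\zeta|}\pi\zeta\cdot R\zeta' $$
and the same for $R'$. Let $\zeta,\zeta'$ have lengths $k,l\geq1$. In a contributing term of $\cut_1\zeta\cdot\cut_2\zeta'$, edge $0$ carries no letter, the last letter of $\zeta$, or the first letter of $\zeta'$. So \eqref{eq_beta} yields
\begin{equation}\label{eq_three}
\begin{split}
\pi m_\phi(\zeta\otimes\zeta')={}&\frac{k!\,l!}{(k+l+1)!}\,\Theta\,\pi\zeta\,\pi\zeta'+\frac{(k-1)!\,l!}{(k+l)!}\,R\zeta\,\pi\zeta'\\
&-(-1)^{|\zeta|}\frac{k!\,(l-1)!}{(k+l)!}\,\pi\zeta\,R'\zeta' .
\end{split}
\end{equation}

Next we construct a section of $\pi$. For polynomials $a,a'\in A^+$ in the $x_i$, the chain $z=\frac12([a|a']+[a'|a])$ satisfies
$$ dz=a[a']+a'[a]-[aa'],\qquad \pi z=0,\qquad R'z=-Rz . $$
By induction on the number of factors in a monomial, there is a combination $z_j$ of such chains, with polynomial coefficients, such that $dz_j=[f_j]-\sum_iJ_{ji}[x_i]$. Therefore
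$$ \iota(\bar x_i)=[x_i],\qquad\iota(\bar y_j)=[y_j]+z_j $$
defines a map of dg $A$-algebras $\iota\colon L\to C(A)$ with $\pi\iota=\id$. Let $\tilde D$ and $E$ be the odd $A$-linear derivations of $L$ with $\tilde D\bar v=\theta(v)$, $E\bar x_i=0$ and $E\bar y_j=Rz_j$.

Lift $\alpha$ and $\beta$ to cocycles of $L^{(p)}$ and $L^{(q)}$, denoted by the same letters. The component $(\iota\alpha)_{p+i}$ of length $p+i$ consists of products with exactly $i$ factors $z_j$. So it is killed by $\pi$ if $i\geq1$, and by $R$ and $R'$ if $i\geq2$. Moreover
$$ R(\iota\alpha)_p=R'(\iota\alpha)_p=\tilde D\alpha,\qquad R(\iota\alpha)_{p+1}=-R'(\iota\alpha)_{p+1}=E\alpha . $$
The same holds for $\beta$, and \eqref{eq_three} becomes
\begin{align*}
\pi m_\phi(\iota\alpha\otimes\iota\beta)={}&\frac{p!\,q!}{(p+q)!}\Big(\frac1p\,\tilde D\alpha\cdot\beta-\frac{(-1)^{|\alpha|}}q\,\alpha\cdot\tilde D\beta\Big)\\
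&+\frac{p!\,q!}{(p+q+1)!}\big(\Theta\alpha\beta+E(\alpha\beta)\big).
\end{align*}
The two lines have weights $p+q$ and $p+q+1$, so each is a cocycle. Exchanging $\alpha$ and $\beta$ multiplies the second line by $(-1)^{|\alpha||\beta|}$. By Lemma \ref{lem_commutative} it multiplies its cohomology class by $-(-1)^{|\alpha||\beta|}$. Hence the second line is exact. By Lemma \ref{lem_theta} the derivation $\tilde D$ induces $D$ on $L_H$, which finishes the proof.
\end{proof}

\begin{remark}
Let $c=0$ and let $e=\det J$ be the Euler class. Checking on generators, one finds that $dD+Dd$ is multiplication by $-pe$ in weight $p$. So $\binom{p+q}{p}\,\alpha\ostar\beta$ is, up to sign, an element of the Massey product $\langle\alpha,e,\beta\rangle$ in the cohomology of $\Lambda M$.
\end{remark}

\section{Projective spaces and symmetric spaces}\label{sec_symmetric}

We first specialize Theorem \ref{thm_main} to the known cases and then turn to higher rank.

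\begin{example}\label{ex_projective}
Let $H=\QQ[x]/(x^{n+1})$ with $|x|$ even. Then $d\bar y$ is a non-zero multiple of $x^n\bar x$, and $D=\bar y\,\partial/\partial\bar x$. A basis of $\Ho^\bullet(\Lambda M,M)$ is given by
$$ a_k^i=\frac{x^i\,\bar x\,\bar y^{k-1}}{(k-1)!},\qquad b_k^i=\frac{x^{i+1}\,\bar y^k}{k!},\qquad k\geq1,\quad 0\leq i\leq n-1 . $$
Both classes have weight $k$, and they vanish for $i\geq n$. Since $\frac1kDa_k^i=x^i\bar y^k/k!$ and $Db_k^i=0$, we get
$$ a_k^i\ostar a_l^j=a_{k+l}^{i+j},\qquad a_k^i\ostar b_l^j=-\,b_l^j\ostar a_k^i=b_{k+l}^{i+j},\qquad b_k^i\ostar b_l^j=0 . $$
If we multiply the product by the conventional sign $-(-1)^{|\alpha||\beta|}$ and pass to the dual basis $A^i_k,B^i_k$, we obtain the formulas of \cite{Ste22}:
$$ \vee A_k^i=\sum_{m=1}^{k-1}\sum_{j=0}^iA_m^j\times A_{k-m}^{i-j},\qquad \vee B_k^i=\sum_{m=1}^{k-1}\sum_{j=0}^i\big(B_m^j\times A_{k-m}^{i-j}-A_m^j\times B_{k-m}^{i-j}\big). $$
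\end{example}

\begin{example}\label{ex_sphere}
If $A=\Sy(y)$ with $|y|$ odd, we can scale $y$ such that $\Theta=\bar y$. For $a,a'\in A$ we get
$$ \frac{a\,\bar y^p}{p!}\ostar\frac{a'\,\bar y^q}{q!}=\frac{aa'\,\bar y^{p+q+1}}{(p+q+1)!}. $$
This is the case of odd-dimensional spheres, compare \cite{GH} and \cite{HW}.
\end{example}

For $c=0$ we detect non-zero classes with the odd $H$-linear derivation $\xi$ of $L_H$ given by $\xi\bar x_i=|x_i|\,x_i$ and $\xi\bar y_j=0$. By Euler's identity $\xi d\bar y_j=-|f_j|f_j=0$, so $\xi$ anticommutes with $d$. All coboundaries lie in the ideal generated by the $\bar x_i$. Hence a cocycle $\alpha$ is not exact if $\xi\alpha$ is a non-zero element of $H[\bar y_1,\dots,\bar y_r]$.

\begin{cor}\label{cor_positive}
If $M$ is rationally elliptic and $\chi(M)>0$, then $\bar x_i\ostar\bar x_k\neq0$ for some $i,k$.
\end{cor}
\begin{proof}
The class $\bar x_i\ostar\bar x_k$ is represented by $\frac12(D\bar x_i\cdot\bar x_k+\bar x_i\cdot D\bar x_k)$. The image of this cocycle under $\xi$ is $\sum_jg_{ikj}\,\bar y_j$, where
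$$ g_{ikj}=\tfrac12\big(|x_k|\,x_k\adj(J)_{ij}+|x_i|\,x_i\adj(J)_{kj}\big)\in H. $$
Euler's identity for $J_{ji}$ gives
$$ \sum_{i,j,k}\frac{\partial^2f_j}{\partial x_i\partial x_k}\,g_{ikj}=\sum_{i,j}\big(|f_j|-|x_i|\big)J_{ji}\adj(J)_{ij}=\Big(\sum_j|f_j|-\sum_i|x_i|\Big)\det J . $$
This equals $N\det J\neq0$, so some $g_{ikj}$ is non-zero.
\end{proof}

\begin{cor}\label{cor_symmetric}
Let $M=G/K$ be a simply connected homogeneous space of positive dimension, with $G$ compact and connected. The rational coproduct is non-zero if $\rk G=\rk K$ and zero if $\rk G-\rk K\geq2$. If $(G,K)$ is a symmetric pair, it is non-zero if and only if $\rk G-\rk K\leq1$.
\end{cor}
\begin{proof}
The homotopy sequence of $K\to G\to M$ shows that $M$ is rationally elliptic with $c=\rk G-\rk K$. By Theorem \ref{thm_main} and Corollary \ref{cor_positive}, only symmetric pairs with $c=1$ remain.

By a theorem of Cartan, see \cite[Chapters X and XI]{GHV}, the model of a symmetric space is the tensor product of an elliptic model $A_0$ with equally many even and odd generators, possibly none, and an exterior algebra on $c$ closed odd generators. So $A=A_0\otimes\Sy(y)$ with $dy=0$. Up to a non-zero factor the diagonal class is $\Delta_0\cdot(1\otimes y-y\otimes1)$, where $\Delta_0$ is the diagonal class of $A_0$. Thus $\Theta$ is a non-zero multiple of $\mu(\Delta_0)\,\bar y$. We have $\mu(\Delta_0)\neq0$, because $A_0$ has positive Euler characteristic. Hence $\bar y\ostar\bar y=\frac16\Theta\bar y^2\neq0$ by the K\"unneth theorem.
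\end{proof}

For a general elliptic manifold with $c=1$, Theorem \ref{thm_main} reduces the non-triviality of $\vee$ to that of a cup product $\Theta\alpha\beta$. We do not classify the manifolds for which such a product is non-zero.

\section{Nilpotence of the cohomology product}\label{sec_product}

In this section $M$ need not be rationally elliptic. As before, $\nu\colon A\to A'$ is a quasi-isomorphism from the minimal model to a Poincar\'e duality model. We first treat the based loop space and then pass to the free one. A relation between the based and the free coproduct on the level of the Serre spectral sequence is established by Clivio \cite{Cli}.

For a cdga $\tilde A$ put $\cB(\tilde A)=\RR\otimes_{\tilde A}C^+(\tilde A)$. For a model of a simply connected space of finite type, this complex computes the reduced cohomology of the based loop space. Let $\omega$ span $(A')^N$. The product \eqref{eq_nw} is $A'$-bilinear, and the induced product of $[u]$ and $[v]$ in $\cB(A')$ is a multiple of $[u|\omega|v]$.

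\begin{lemma}\label{lem_based}
If the ring $\Ho^\bullet(M)$ needs at least two generators, the induced product on $\Ho^\bullet(\cB(A'))$ is zero.
\end{lemma}
\begin{proof}
All products map to zero in $\cB(A'/\RR\omega)$. So it suffices to show that $\cB(A)\to\cB(A'/\RR\omega)$ is injective in cohomology.

Let $M_0$ be the complement of a point in $M$. It is simply connected, since $N\geq4$. By the theorem of Halperin and Lemaire \cite[Th\'eor\`eme 5.1]{HL}, the hypothesis implies that $\pi_\bullet(M_0)\otimes\QQ\to\pi_\bullet(M)\otimes\QQ$ is surjective. By the Milnor--Moore theorem $\Ho^\bullet(\Omega M)\to\Ho^\bullet(\Omega M_0)$ is then injective.

The map $A\to A'/\RR\omega$ is a cohomology isomorphism in degrees less than $N$, and its target vanishes in all other degrees. So it has a relative Sullivan model $A\otimes\Sy(U)$ with $U$ in degrees at least $N-1$. Since $\Ho^{\geq N}(M_0)=0$, a model of the inclusion $M_0\to M$ extends from $A$ to $A\otimes\Sy(U)$. Hence the above injection factors through $\Ho^\bullet(\cB(A\otimes\Sy(U)))\cong\Ho^\bullet(\cB(A'/\RR\omega))$.
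\end{proof}

\begin{theorem}\label{thm_nilpotent}
Let $M$ be a simply connected closed oriented manifold of positive dimension and consider the ring $(\Ho^\bullet(\Lambda M,M;\QQ),\ostar)$.
\begin{enumerate}
\item If $\Ho^\bullet(M;\QQ)$ is generated by one element, this ring is finitely generated and has a non-nilpotent element.
\item Otherwise every product of $\cat_0(M)+2$ classes vanishes, and the ring is not finitely generated.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Examples \ref{ex_projective} and \ref{ex_sphere}.

For (2), choose a minimal semifree resolution $F\to C^+(A')$ over $A$, so that $dF\subseteq A^+F$. Up to an $A$-linear homotopy, the product \eqref{eq_nw} lifts to a map of dg $A$-modules $m\colon F\otimes_AF\to F$. The induced map $F/A^+F\to\cB(A')$ is a quasi-isomorphism. Indeed, $C^+(A)$ is another semifree resolution of $C^+(A')$, and $\cB(A)\to\cB(A')$ is a quasi-isomorphism.

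The differential of $F/A^+F$ is zero, so Lemma \ref{lem_based} shows that $m$ has values in $A^+F$. By $A$-bilinearity, a product of $k$ classes is represented by a cocycle in $(A^+)^{k-1}F$.

Let $\ell=\cat_0(M)$. By the theorem of F\'elix and Halperin, see \cite[\S29]{FHT}, the inclusion of $A$ into a relative Sullivan model of $A\to A/(A^+)^{\ell+1}$ has a cdga retraction. Tensoring with $F$ shows that $F\to F/(A^+)^{\ell+1}F$ is injective in cohomology. So products of $\ell+2$ classes vanish.

A finitely generated nilpotent algebra is finite-dimensional. But $\Ho^\bullet(\Lambda M,M;\QQ)$ is infinite-dimensional by \cite{VS}, so it is not finitely generated.
\end{proof}

\begin{example}
Let $M=\CC P^n\#\CC P^n$ with $n\geq2$. This manifold is rationally elliptic with $f_1=x_1x_2$, $f_2=x_2^n-x_1^n$ and $\cat_0(M)=n$. We have $D\bar x_2=nx_1^{n-1}\bar y_1+x_2\bar y_2$. By Theorem \ref{thm_main} and induction, the $k$-th $\ostar$-power of $\bar x_2$ is represented by $\bar x_2(D\bar x_2)^{k-1}/(k-1)!$. Its image under $\xi$ is $2x_2^k\bar y_2^{k-1}/(k-1)!$, which is non-zero for $k\leq n$. So a product of $\cat_0(M)$ classes can be non-zero.
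\end{example}

\appendix
\section{Proof of Lemma \ref{lem_comparison}}\label{app_comparison}

In this appendix we compare $\phi$ with $\psi_\Delta$. The obstruction to the admissibility of a homotopy between them is a linear form on $A^2$, and we show by a trace computation that it vanishes. The argument is motivated by the role which the trace of the Whitehead torsion plays for the coproduct, see \cite{Nae} and \cite{NS}. The invariance of \eqref{eq_nw} among Frobenius models is studied in \cite{RW}.

We begin with a finite-dimensional model which retains the height. Choose $m>N$ such that $(A,d_{\mathrm{pure}})$ has no cohomology above degree $m$. Let $U\subseteq A^m$ be a complement of the $d_{\mathrm{pure}}$-cocycles which is homogeneous for the height. Then $\mathfrak a=U\oplus A^{>m}$ is a dg ideal which is acyclic for $d_{\mathrm{pure}}$. So all $W^t\mathfrak a$ are acyclic for $d$, and the projection
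$$ A\to X=A/\mathfrak a $$
is a filtered homotopy equivalence of complexes. The map $\nu$ factors through a quasi-isomorphism $g\colon X\to A'$.

For dg $A$-modules $Y,Y'$ put $\cH(Y,Y')=\Hom_B(P,\Hom(Y,Y'))$. With the composition $(\Phi\Psi)[u]=\sum_{u=u'u''}\pm\Phi[u']\Psi[u'']$ these complexes form a dg category, and their cohomology is $\Ext_A(Y,Y')$. A module map is regarded as a cochain supported on the empty word. For $Y,Y'\in\{X,A'\}$ the cohomology is $\Ho^\bullet(A)$. In particular it is one-dimensional in degree $0$ and zero in degree $-1$.

A bimodule map which is a filtered homotopy equivalence of complexes induces a quasi-isomorphism on $W^t\Hom_B(P,-)$ for each $t$. This follows from the complete filtration by word length. Moreover, $P\to A$ is a homotopy equivalence of left dg $A$-modules through height-preserving maps. Hence we have quasi-isomorphisms
$$ W^0\cH(X,X)\to W^0\cH(A,X)\to W^0X=X , $$
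and the same without $W^0$. It follows that
\begin{equation}\label{eq_w0}
W^0\cH(X,X)\hookrightarrow\cH(X,X)\quad\text{is a quasi-isomorphism.}
\end{equation}

\begin{claim}
A non-zero multiple of $(\nu\otimes\nu)\phi$ is cohomologous to $\psi_\Delta$.
\end{claim}
\begin{proof}
By Proposition \ref{prop_phi} and the preceding paragraph, the image of $\phi$ is not a coboundary in $W^t\Hom_B(P,X\otimes X)$ for any $t\leq t_0$. The complex $\Hom_B(P,X\otimes X)$ is finite-dimensional in each degree, so it is the union of these subcomplexes. Thus the image of $\phi$ in it is not a coboundary, and neither is $(\nu\otimes\nu)\phi$. The isomorphism $\kappa$ identifies $\Hom_B(P,A'\otimes A')$ with $\cH(A',A')$, lowering degrees by $N$, and sends $\psi_\Delta$ to the identity. So the cohomology in degree $N$ is spanned by $\psi_\Delta$.
\end{proof}

Rescale $\phi$ accordingly and choose any $h$ of degree $N-1$ with $\dd h=(\nu\otimes\nu)\phi-\psi_\Delta$. We show that $h$ is admissible. If $|u|\geq2$, then $\mu h[u]$ has degree greater than $N$ and vanishes. The remaining non-empty words are the $[x]$ with $x\in A^2$. Fix such an $x$. The map $\int$ is injective on $(A')^N$, so we have to prove
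\begin{equation}\label{eq_goal}
\str\kappa(h[x])=0 .
\end{equation}

From now on we project the values of $\phi$ to $X\otimes X$. Define a cocycle $\Psi\in\cH(A',X)$ of degree zero and, for a homogeneous linear form $\ell$ on $X$, a cochain $\Phi_\ell\in\cH(X,X)$ by
$$ \Psi[u](a)=(\id\otimes\textstyle\int)\big((\id\otimes g)\phi[u]\cdot(1\otimes a)\big),\qquad \Phi_\ell[u](a)=(\id\otimes\ell)\big(\phi[u]\cdot(1\otimes a)\big). $$
Then $\dd\Phi_\ell=\pm\Phi_{\ell d}$. With $\lambda=\int\circ\,g$ we have $\Psi g=\Phi_\lambda$ and $g\Psi=\kappa(\nu\otimes\nu)\phi$. So $\Xi'=(-1)^N\kappa h$ satisfies
$$ \dd\Xi'=g\Psi-\id . $$
Since $g$ is a quasi-isomorphism, $\Psi g$ is also cohomologous to the identity.

\begin{claim}
There is $\Xi\in\cH(X,X)$ of degree $-1$ with $\dd\Xi=\Psi g-\id$ and $\str\Xi[x]=0$.
\end{claim}
\begin{proof}
By \eqref{eq_top} the form $\lambda$ vanishes on the cocycles of $W^{t_0+1}X$. So there is a linear form $\eta$ on $X^{N+1}$ such that $\lambda_0=\lambda-\eta d$ vanishes on all of $W^{t_0+1}X$. As $\phi$ raises the height by at least $t_0$, the cocycle $\Phi_{\lambda_0}$ lies in $W^0\cH(X,X)$. It differs from $\Psi g$ by $\pm\dd\Phi_\eta$. By \eqref{eq_w0} there is $\Xi_0\in W^0\cH(X,X)$ with $\dd\Xi_0=\Phi_{\lambda_0}-\id$. For the appropriate sign, $\Xi=\Xi_0\pm\Phi_\eta$ satisfies $\dd\Xi=\Psi g-\id$.

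The endomorphism $\Xi_0[x]$ of $X$ raises the height by at least $2$, so its supertrace is zero. Also $\str\Phi_\eta[x]=\pm\eta(\mu\phi[x])=0$, because $\phi$ is admissible.
\end{proof}

\begin{claim}
Let $Y$ be a finite-dimensional dg $A$-module and let $\Gamma\in\cH(Y,Y)$ be of degree $-1$ with $\dd\Gamma=\id$. Then $\str\Gamma[x]=0$.
\end{claim}
\begin{proof}
Put $\Gamma_0=\Gamma[\,]$ and $\Gamma_1=\Gamma[x]$. Since $dx=0$, the equation $\dd\Gamma=\id$ gives the graded commutator relations $[d,\Gamma_0]=\id$ and $[d,\Gamma_1]=\pm[x,\Gamma_0]$. The supertrace vanishes on graded commutators. Applying this to $[d,\Gamma_0\Gamma_1]$ yields
$$ \str\Gamma_1=\str(\Gamma_0[d,\Gamma_1])=\pm2\str(x\Gamma_0^2). $$
This is zero, because $x\Gamma_0^2=[d,x\Gamma_0^3]$.
\end{proof}

We apply the last claim to the mapping cone $Y=A'\oplus X[1]$ of $g$. The element $\Xi'g-g\Xi\in\cH(X,A')$ is a cocycle of degree $-1$, so it equals $\dd\Upsilon$ for some $\Upsilon$. Suppressing the shift from the notation, we write
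$$ d_Y=\begin{pmatrix}d&g\\0&-d\end{pmatrix},\qquad\Gamma=\begin{pmatrix}-\Xi'&\Upsilon\\ \Psi&\Xi\end{pmatrix}. $$
The equations for $\dd\Psi$, $\dd\Xi$, $\dd\Xi'$ and $\dd\Upsilon$ say that $\dd\Gamma=\id$. Hence $\str\Xi'[x]=\pm\str\Xi[x]=0$. This is \eqref{eq_goal}, and Lemma \ref{lem_comparison} is proved.

\end{document}
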